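\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the Hardy space estimate for Fourier integral operators
with forbidden or rough amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let
$$T_{\phi,a}f(x)=\int_{\R^n}e^{i\phi(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi,$$
where $\phi\in\Phi^2$ is strongly non-degenerate and $a$ lies in $S^{m_p}_{\rho,1}$, or only in
$L^\infty S^{m_p}_\rho$, with $(n,\rho)\ne(1,1)$ and
$$m_p=\frac{\rho-n}{p}+(n-1)\min\Big\{\rho,\frac12\Big\}.$$
A theorem of Ye, Zhang and Zhu says that $T_{\phi,a}$ maps $h^p$ to $L^p$ for
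$\frac n{n+1}<p\le1$, and for $0<p\le 1$ if $a$ is compactly supported in $x$.

We give a short proof which covers all $p$ and $\rho$ at once. It rests on one weighted $L^2$
inequality. It needs no exceptional set and no earlier boundedness theorem for Fourier integral,
pseudo-differential or fractional integral operators. For $n=1$ the global statement requires a
condition on the phase which is tacit in the original proof, and we show that this condition is
necessary.
\end{abstract}

\section{Introduction and main results}

The Fourier integral operator (FIO) with phase $\phi$ and amplitude $a$ acts on a Schwartz
function $f$ by
$$T_{\phi,a}f(x)=\int_{\R^n}e^{i\phi(x,\xi)}a(x,\xi)\widehat f(\xi)\,d\xi,\qquad
\widehat f(\xi)=\int_{\R^n}e^{-iy\cdot\xi}f(y)\,dy.$$
The phase $x\cdot\xi$ gives the pseudo-differential operators (PDOs), and the phase
$x\cdot\xi+|\xi|$ comes from the wave equation.

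We begin with the classes of amplitudes and phases. Write $|\nabla^kg|$ for the Euclidean norm
of the tensor of $k$-th derivatives of $g$. For $m\in\R$ and $0\le\rho,\delta\le1$, the
H\"ormander class $S^m_{\rho,\delta}$ consists of the smooth functions $a$ with
$$|\nabla_\xi^k\nabla_x^la(x,\xi)|\le A_{k,l}(1+|\xi|)^{m-\rho k+\delta l},\qquad k,l\ge0.$$
It is called forbidden when $\delta=1$. The class $\Phi^2$ consists of the smooth real functions
$\phi$ on $\R^n\times(\R^n\setminus\{0\})$, positively homogeneous of degree one in $\xi$, with
\begin{equation}\label{phase}
|\nabla_\xi^k\nabla_x^l\phi(x,\xi)|\le B_{k,l}|\xi|^{1-k},\qquad k+l\ge2.
\end{equation}
Such a phase is strongly non-degenerate (SND) if, for some $\lambda>0$,
\begin{equation}\label{snd}
\det\nabla_x\nabla_\xi\phi(x,\xi)\ge\lambda,\qquad x\in\R^n,\ \xi\ne0.
\end{equation}
Goldberg's local Hardy space $h^p$ \cite{G79} is defined by the quasi-norm
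$$\|f\|_{h^p}=\Big\|\sup_{0<t<1}|f*t^{-n}\Phi(\cdot/t)|\Big\|_p,$$
where $\Phi$ is a fixed Schwartz function with integral one.

The basic endpoint result for FIOs is the local $H^1$--$L^1$ estimate of Seeger-Sogge-Stein
\cite{SSS91} for $a\in S^{(1-n)/2}_{1,0}$. Another approach to it, through spaces which are
invariant under FIOs, is due to Smith \cite{Sm98}; see also Hassell-Portal-Rozendaal \cite{HPR20}
and, for $p<1$, Liu-Rozendaal-Song \cite{LRS25}. Global $L^p$ estimates for general H\"ormander
classes were obtained by Dos Santos Ferreira-Staubach \cite{FS14} and Castro-Israelsson-Staubach
\cite{CIS21}. We quote two results for $p\le1$ as background, and use neither of them. Put
\begin{equation}\label{mp}
\rho_0=\min\Big\{\rho,\frac12\Big\},\qquad m_p=\frac{\rho-n}{p}+(n-1)\rho_0.
\end{equation}

\begin{theorema}[Israelsson-Mattsson-Staubach \cite{IMS23}, as formulated in \cite{YZZ24}]
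Let $n\ge2$, $\delta<1$ and $\frac n{n+1}<p\le1$, and let $\phi\in\Phi^2$ be SND. Then
$T_{\phi,a}$ maps $h^p$ to $L^p$ whenever $a\in S^m_{\rho,\delta}$ with
$$m=(\rho-n)\Big(\frac1p-\frac12\Big)+\frac n2\min\{0,\rho-\delta\}.$$
\end{theorema}

\begin{theoremb}[Zhu-Li \cite{ZL24}]
Let $n\ge2$, $0<\rho<1$ and $\max\{\rho,1-\rho\}\le\delta\le1$, and let $\phi\in\Phi^2$ be SND.
Then $T_{\phi,a}$ maps $h^1$ to $L^1$ whenever $a\in S^{m_1+(1-\delta)/2}_{\rho,\delta}$.
\end{theoremb}

The forbidden case was treated, before Theorem B, by Ye-Zhang-Zhu \cite{YZZ24}. The purpose of
this note is to give a simpler proof of their results, which we number as they do. To state them
precisely in dimension one, we set
$$B_*=\sup_{x\in\R^n}\ \sup_{\omega,\omega'\in S^{n-1}}
|\nabla_\xi\phi(x,\omega)-\nabla_\xi\phi(x,\omega')|.$$
If $n\ge2$, integration along a great circle gives $B_*\le\pi B_{2,0}$.

\begin{theorem}\label{t1}
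Let $n\ge1$, $0\le\rho\le1$, $(n,\rho)\ne(1,1)$ and $0<p\le1$. Let $\phi\in\Phi^2$ be SND and let
$a\in S^{m_p}_{\rho,1}$. Assume one of the following:
\begin{itemize}
\item[\rm(i)] $p>\frac n{n+1}$ and, in case $n=1$, $B_*<\infty$;
\item[\rm(ii)] $a(x,\cdot)=0$ for all $x$ outside a compact set $E$.
\end{itemize}
Then $\|T_{\phi,a}f\|_p\le C\|f\|_{h^p}$ for all Schwartz functions $f$.
\end{theorem}

The choice $p=\rho=1$ gives the Seeger-Sogge-Stein estimate for forbidden amplitudes.

\begin{corollary}
For $n\ge2$, every FIO with an SND phase in $\Phi^2$ and an amplitude in $S^{(1-n)/2}_{1,1}$
maps $h^1$ to $L^1$.
\end{corollary}

Smoothness of $a$ in $x$ plays no role. The rough class $L^\infty S^m_\rho$ of Kenig-Staubach
\cite{KS07} consists of the functions $a$, measurable in $x$ and smooth in $\xi$, such that
$$|\nabla_\xi^ka(x,\xi)|\le A_k(1+|\xi|)^{m-\rho k},\qquad k\ge0,$$
for all $x$ outside a null set, on which we put $a=0$. It contains $S^m_{\rho,1}$, so the
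following main theorem of \cite{YZZ24} implies both statements above.

\begin{theorem}\label{main}
Theorem \ref{t1} holds for all $a\in L^\infty S^{m_p}_\rho$. The constant $C$ depends only on
$n,\rho,p,\lambda$ and finitely many $A_k$ and $B_{k,l}$, together with $B_*$ in case {\rm(i)}
when $n=1$, and $|E|$ in case {\rm(ii)}.
\end{theorem}

\textbf{Remark 1.} The statement printed in \cite{YZZ24} mentions neither $B_*$ nor $|E|$, but
neither can be left out. The bound $B_*\le\pi B_{2,0}$ is used in \cite[Section 2]{YZZ24}, and it
may fail for $n=1$ because $S^0$ is disconnected. For every one-dimensional SND phase in $\Phi^2$
with $B_*=\infty$, the global estimate is false even for a smooth amplitude with compact support
in $\xi$. Also, for $p\le\frac n{n+1}$ the constant in (ii) has to depend on $E$. Both facts are
proved in Appendix A.

\textbf{Remark 2.} The proof gives slightly more than Theorem \ref{main}. It bounds
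$\sum_j\|T_jf\|_p^p$, where the $T_j$ are the dyadic pieces of $T_{\phi,a}$, and it uses (i) or
(ii) only for $j=0$. Moreover, $\phi$ may be merely measurable in $x$, provided that
\eqref{phase} holds for $l=0$ and \eqref{snd} is replaced by \eqref{cv} below.

The proof in \cite{YZZ24} uses different decompositions for $p=1$ and $p<1$, and has separate
arguments for large atoms and for $p=1,\rho=0$. It relies on two exceptional sets, the $L^2$
theorem of \cite{FS14}, a $TT^*$ estimate, Hardy's inequality in $H^1$, fractional integration on
Hardy spaces, an endpoint theorem for PDOs \cite{GZ22}, and Theorem A. None of these is needed
here. Apart from Plancherel's theorem, we quote only the atomic decomposition of $h^p$ and
Hadamard's global inverse function theorem.

Several of our ingredients are borrowed. The decomposition into sectors and the linearization of
the phase come from \cite{F73,SSS91}, with the aperture used in \cite{CIS21,YZZ24}. Lemma
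\ref{symbol} is the usual symbol estimate that goes with them (compare \cite[Chapter IX]{S93}
and \cite[Lemmas 2.2 and 2.3]{YZZ24}); we prove it by rescaling. As in \cite{YZZ24}, we work with
the Fourier transform of an atom. Freezing $x$ and applying Plancherel's theorem to the kernel is
a classical device for PDOs, see \cite{CT86,KS07}. Controlling an $L^p$ norm by a weighted $L^2$
norm is familiar from the theory of molecules \cite{TW80}. The argument for $j=0$ is also
standard, compare \cite{FS14}. The closest earlier argument is the proof of Theorem B. There, for
$p=1$, Zhu and Li estimate each sector in $L^2$ by the Cotlar-Stein lemma, and add up the sectors
by the Cauchy-Schwarz inequality and Plancherel's theorem. For an atom of size $r$ they use a
weight adapted to the frequency $2^j$ when $2^{j\rho}r<1$, and exceptional sets otherwise.

What we add is to give the weight its own scale $s\le2^j$. By the elementary inequality
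\eqref{peetre}, such a weight passes through each sector operator at no cost. This yields one
estimate, Lemma \ref{key}, for all $p$, $\rho$ and $s$. The choice $s=\min\{2^j,1/r\}$ then shows
that an atom $b$ of size $r$ satisfies
$$\|T_jb\|_{L^p(\R^n)}\lesssim\min\{2^jr,(2^jr)^{-1}\}^{c},\qquad j\ge1,$$
with some $c>0$, and only a geometric series is left to sum.

Section 2 contains the notation and three lemmas, and Section 3 deduces Theorem \ref{main} from
them. Appendix A is not used in the proof.

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on the quantities listed in Theorem
\ref{main} and on the orders of the derivatives and weights involved. We write $X\approx Y$ if
$X\lesssim Y\lesssim X$.

\section{Some notations and lemmas}

We keep the hypotheses of Theorem \ref{main}, fix an integer $N>n/p$, and put
$$\gamma=\frac1p-\frac12,\qquad \kappa=\rho+(n-1)\rho_0.$$

We first record the two quoted results. An \emph{atom of size} $r\in(0,1]$ is a function $b$
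supported in a cube of side $r$, such that $|b|\le r^{-n/p}$ and, if $r<1$,
$\int y^\alpha b(y)\,dy=0$ for $|\alpha|\le n/p-n$. By \cite[Lemma 5]{G79}, every $f\in h^p$ is
the sum, in the sense of tempered distributions, of a series $\sum_\nu c_\nu b_\nu$ with atoms
$b_\nu$ and $\sum_\nu|c_\nu|^p\lesssim\|f\|_{h^p}^p$. (Goldberg also allows sizes $r>1$. Such an
atom is $r^{-n/p}$ times a sum of at most $(2r)^n$ atoms of size one, so we can do without them.)

Hadamard's theorem \cite[Theorem 1.22]{Sc69} says that a $C^1$ map $\R^n\to\R^n$ whose Jacobian
matrix has a uniformly bounded inverse is a diffeomorphism. By \eqref{phase}, \eqref{snd} and
Cramer's rule, it applies to $x\mapsto\nabla_\xi\phi(x,\omega)$. Hence, for measurable $V\ge0$,
\begin{equation}\label{cv}
\int_{\R^n}V(\nabla_\xi\phi(x,\omega))\,dx\le\lambda^{-1}\int_{\R^n}V(z)\,dz,
\qquad\omega\in S^{n-1}.
\end{equation}

Next we decompose the frequency space. Choose a real $\psi\in C_c^\infty((\frac12,2))$ with
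$\sum_{j\in\mathbb Z}\psi(2^{-j}u)^2=1$ for $u>0$, and set
$$\Psi_j(\xi)=\psi(2^{-j}|\xi|)^2\quad(j\ge1),\qquad\Psi_0=1-\sum_{j\ge1}\Psi_j,\qquad
T_j=T_{\phi,a\Psi_j}.$$
Thus $\Psi_0=1$ for $|\xi|\le1$ and $\Psi_0=0$ for $|\xi|\ge2$. Given $j\ge1$, we abbreviate
$$t=2^j,\qquad\varepsilon=t^{-\rho_0},\qquad J=\varepsilon^{1-n}=t^{\kappa-\rho}.$$
Let $\omega$ run through a maximal $\frac\varepsilon4$-separated subset of $S^{n-1}$; it has
$O(J)$ elements. Fix a real $\beta\in C_c^\infty(\{|y|<\frac12\})$ equal to $1$ for
$|y|\le\frac14$, and put
$$\beta_\omega(\xi)=\beta\Big(\frac{\xi/|\xi|-\omega}{\varepsilon}\Big),\qquad
\theta_\omega=\frac{\beta_\omega}{(\sum_{\omega'}\beta_{\omega'}^2)^{1/2}},\qquad
\chi_\omega(\xi)=\psi(|\xi|/t)\,\theta_\omega(\xi).$$
At each $\xi\ne0$ the sum in the denominator is at least $1$ and has $O(1)$ nonzero terms.
Therefore $|\nabla^k\theta_\omega(\xi)|\lesssim(\varepsilon|\xi|)^{-k}$, and with
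$U_\omega=\operatorname{supp}\chi_\omega$ we have
\begin{equation}\label{sectors}
\sum_\omega\chi_\omega^2=\Psi_j,\qquad|U_\omega|\lesssim t^n/J,\qquad
\sum_\omega\mathbf 1_{U_\omega}\lesssim\mathbf 1_{\{|\xi|\le2t\}}.
\end{equation}

Each sector will be rotated to the direction $e_1=(1,0,\dots,0)$, so we need the linearized phase
and the weights for this direction only. Put
$$z(x)=\nabla_\xi\phi(x,e_1),\qquad h(x,\xi)=\phi(x,\xi)-z(x)\cdot\xi,$$
and, for $u\ge1$,
$$D_u=\operatorname{diag}(u^\rho,u^{\rho_0},\dots,u^{\rho_0}),\qquad w_u(y)=1+|D_uy|.$$
We write $(D_u\partial)^\alpha=u^{\rho\alpha_1+\rho_0(\alpha_2+\dots+\alpha_n)}\partial_\xi^\alpha$.
The identity $\det D_u=u^\kappa$, Plancherel's theorem and the triangle inequality give,
respectively,
\begin{align}
\int_{\R^n}w_u(y)^{-L}\,dy&\approx u^{-\kappa},&&L>n,\label{vol}\\
\|w_u^Lg\|_2&\approx\sum_{|\alpha|\le L}\|(D_u\partial)^\alpha\widehat g\|_2,
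&&L=0,1,2,\dots,\label{pl}\\
w_s(z)&\le w_t(z-y)\,w_s(y),&&1\le s\le t.\label{peetre}
\end{align}

\begin{lemma}\label{symbol}
Let $j\ge1$, $\omega=e_1$ and $\chi=\chi_\omega$. For every $\alpha$, uniformly in $x$ and $\xi$,
$$|(D_t\partial)^\alpha\chi|\lesssim1,\qquad|(D_t\partial)^\alpha(e^{ih}a\chi)|\lesssim t^{m_p}.$$
\end{lemma}

\begin{proof}
Substitute $\xi=t(\eta_1,\varepsilon\eta')$, where $\eta'\in\R^{n-1}$ is absent if $n=1$, and put
$\Lambda=t\varepsilon^2\ge1$. On $U_\omega$ we have $\frac14\le\eta_1\le2$ and $|\eta'|\le1$. By
homogeneity,
$$\chi=\psi(|(\eta_1,\varepsilon\eta')|)\,\Theta(\eta'/\eta_1),\qquad
h=\Lambda\,\eta_1H(\eta'/\eta_1),$$
where $\Theta(v)=\theta_\omega(1,\varepsilon v)$ and
$H(v)=\varepsilon^{-2}h(x,(1,\varepsilon v))$. We have $|\nabla^k\Theta|\lesssim1$ for $k\ge0$,
and $|\nabla^kH|\le B_{k,0}$ for $k\ge2$. Also $H(0)=0$ by Euler's identity, and $\nabla H(0)=0$,
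so $H$ and $\nabla H$ are $O(1)$ for $|v|\le4$. Thus $\chi$, $h/\Lambda$ and all their
$\eta$-derivatives are $O(1)$ on $U_\omega$. It follows that there
$$|\partial_\eta^\alpha\chi|+|\partial_\eta^\alpha e^{ih}|\lesssim\Lambda^{|\alpha|}.$$
Now $D_t\partial=(t^{\rho-1}\partial_{\eta_1},\Lambda^{-1}\partial_{\eta'})$, and
$t^{\rho-1}\le\Lambda^{-1}$ because $\rho\le2\rho_0$. Hence $(D_t\partial)^\alpha\chi$ and
$(D_t\partial)^\alpha e^{ih}$ are $O(1)$ on $U_\omega$. Since $\rho_0\le\rho$, we also have
$|(D_t\partial)^\alpha a|\lesssim t^{m_p}$ on $U_\omega$. Leibniz's rule completes the proof.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
Let $j\ge1$ and $1\le s\le t=2^j$. Let $f$ be bounded with compact support, and put
$F=\sum_{k=0}^Ns^k|\nabla^k\widehat f\,|$. Then
$$\|T_jf\|_p\lesssim\big(t^{\kappa-n}s^{-\kappa}\big)^\gamma\,\|F\|_{L^2(|\xi|\le2t)}.$$
\end{lemma}

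\begin{proof}
By \eqref{sectors}, $T_j=\sum_\omega T^\omega$, where $T^\omega$ has amplitude $a\chi_\omega^2$.
We claim that
\begin{equation}\label{one}
\|T^\omega f\|_p\lesssim t^{m_p}(t^n/J)^{1/2}\,t^{-\kappa/2}s^{-\kappa\gamma}\,
\|F\|_{L^2(U_\omega)}.
\end{equation}
An orthogonal change of the variable $\xi$ in $\phi$, $a$, $\chi_\omega$ and $\widehat f$ leaves
the semi-norms, \eqref{cv} and both sides of \eqref{one} unchanged. So we may assume that
$\omega=e_1$. Giving one factor $\chi=\chi_\omega$ to the kernel and the other to $f$, we write
$$T^\omega f(x)=\int_{\R^n}K(x,z(x)-y)\,g(y)\,dy,$$
where
$$K(x,v)=\int_{\R^n}e^{iv\cdot\xi}\,e^{ih(x,\xi)}a(x,\xi)\chi(\xi)\,d\xi,\qquad
\widehat g=\chi\widehat f.$$
By \eqref{pl}, Lemma \ref{symbol} and \eqref{sectors},
\begin{equation}\label{two}
\sup_x\|w_t^{2N}K(x,\cdot)\|_2\lesssim t^{m_p}(t^n/J)^{1/2},\qquad
\|w_s^Ng\|_2\lesssim\|F\|_{L^2(U_\omega)}.
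\end{equation}
For the second bound we used Leibniz's rule, together with
$|(D_s\partial)^\alpha\chi|\le|(D_t\partial)^\alpha\chi|$ and
$|(D_s\partial)^\alpha\widehat f\,|\le F$ for $|\alpha|\le N$.

Put $G=(w_t^{-2N}*|w_s^Ng|^2)^{1/2}$. With $z=z(x)$, inequality \eqref{peetre}, the
Cauchy-Schwarz inequality and the first bound in \eqref{two} give
\begin{align*}
w_s(z)^N|T^\omega f(x)|
&\le\int_{\R^n}w_t(z-y)^{2N}|K(x,z-y)|\cdot\frac{w_s(y)^N|g(y)|}{w_t(z-y)^N}\,dy\\
&\lesssim t^{m_p}(t^n/J)^{1/2}\,G(z).
\end{align*}
Hence $\|T^\omega f\|_p\lesssim t^{m_p}(t^n/J)^{1/2}\|w_s^{-N}G\|_p$ by \eqref{cv}. Since
$\frac1p=\gamma+\frac12$, and both $N/\gamma$ and $2N$ exceed $n$, H\"older's inequality and
\eqref{vol} yield
$$\|w_s^{-N}G\|_p\le\|w_s^{-N}\|_{1/\gamma}\,\|G\|_2
\lesssim s^{-\kappa\gamma}\,t^{-\kappa/2}\,\|w_s^Ng\|_2.$$
The second bound in \eqref{two} now gives \eqref{one}.

There are $O(J)$ sectors, so by H\"older's inequality, \eqref{one} and \eqref{sectors},
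\begin{align*}
\|T_jf\|_p\le\Big(\sum_\omega\|T^\omega f\|_p^p\Big)^{1/p}
&\lesssim J^\gamma\Big(\sum_\omega\|T^\omega f\|_p^2\Big)^{1/2}\\
&\lesssim J^{1/p-1}t^{m_p}\,t^{(n-\kappa)/2}s^{-\kappa\gamma}\,\|F\|_{L^2(|\xi|\le2t)}.
\end{align*}
By \eqref{mp} we have $J^{1/p-1}t^{m_p}=t^{(\kappa-n)/p}$, and the lemma follows.
\end{proof}

Finally we need the standard bounds for the Fourier transform of an atom. Let $M$ be the smallest
integer greater than $n/p-n$, and put $\mu=M+n-n/p>0$.

\begin{lemma}\label{atom}
Let $b$ be an atom of size $r$ whose cube is centered at the origin, and let $k\ge0$. Then
\begin{align}
\|\nabla^k\widehat b\|_2&\lesssim r^{k-n\gamma},\label{a1}\\
u^k|\nabla^k\widehat b(\xi)|&\lesssim u^{n/p-n}(ur)^\mu
\qquad\text{if }1\le u\le1/r,\ |\xi|\le2u,\label{a2}\\
|\widehat b(\xi)|&\lesssim(1+|\xi|)^{n/p-n}.\label{a3}
\end{align}
\end{lemma}

\begin{proof}
The size and support of $b$ give \eqref{a1}, by Plancherel's theorem, and also
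\begin{equation}\label{a4}
|\nabla^k\widehat b|\lesssim r^{k+n-n/p}.
\end{equation}
The right side of \eqref{a2} equals $(ur)^Mr^{n-n/p}$. So \eqref{a2} follows from \eqref{a4} if
$k\ge M$, and also if $r=1$, since then $u=1$. In the remaining case the derivatives of
$\widehat b$ of order less than $M$ vanish at $0$, and Taylor's formula gives
$|\nabla^k\widehat b(\xi)|\lesssim|\xi|^{M-k}r^{M+n-n/p}$, as required. For \eqref{a3}, use
\eqref{a2} with $u=\max\{1,|\xi|\}$ if $|\xi|\le1/r$, and \eqref{a4} otherwise.
\end{proof}

\section{Proof of Theorem \ref{main}}

It is enough to prove that every atom $b$ satisfies
\begin{equation}\label{goal}
\sum_{j\ge0}\|T_jb\|_p^p\lesssim1.
\end{equation}
Indeed, let $f=\sum c_\nu b_\nu$ be the atomic decomposition of a Schwartz function. The bound
\eqref{a3} is unaffected by translating the atom, and $\sum|c_\nu|<\infty$. So
$\widehat f=\sum c_\nu\widehat{b_\nu}$ pointwise, with a polynomial majorant. By dominated
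convergence, $T_jf=\sum_\nu c_\nu T_jb_\nu$ and $T_{\phi,a}f=\sum_jT_jf$ pointwise. Thus
\eqref{goal} gives
$$\|T_{\phi,a}f\|_p^p\le\sum_j\|T_jf\|_p^p\le\sum_\nu|c_\nu|^p\sum_j\|T_jb_\nu\|_p^p
\lesssim\|f\|_{h^p}^p.$$

Let $b$ have size $r$. Translating $b$ by $y_0$ amounts to replacing $\phi$ by
$\phi-y_0\cdot\xi$, which changes none of $B_{k,l}$, $B_*$ and $\lambda$. So we may assume that
the cube of $b$ is centered at the origin.

\subsection{Case: $j\ge1$ and $2^jr>1$}

Apply Lemma \ref{key} to $b$ with $s=1/r$. By \eqref{a1}, $\|F\|_2\lesssim r^{-n\gamma}$. Hence
$$\|T_jb\|_p\lesssim(2^jr)^{-(n-\kappa)\gamma}.$$
The number $n-\kappa=(1-\rho)+(n-1)(1-\rho_0)$ is positive exactly when $(n,\rho)\ne(1,1)$. So
these terms contribute $O(1)$ to \eqref{goal}.

\subsection{Case: $j\ge1$ and $2^jr\le1$}

Apply Lemma \ref{key} to $b$ with $s=t$. By \eqref{a2},
$\|F\|_{L^2(|\xi|\le2t)}\lesssim t^{n\gamma}(tr)^\mu$. Hence
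$$\|T_jb\|_p\lesssim(2^jr)^\mu,$$
and these terms also contribute $O(1)$.

\subsection{Case: $j=0$}

Put $\sigma=a\Psi_0\widehat b$, so that
$T_0b(x)=\int e^{iz(x)\cdot\xi}e^{ih}\sigma\,d\xi$. The function $\sigma$ vanishes for
$|\xi|\ge2$, and $|\nabla_\xi^k\sigma|\lesssim1$ for all $k$ by \eqref{a2} with $u=1$. In
particular $|T_0b|\lesssim1$, and under (ii) we get $\|T_0b\|_p^p\lesssim|E|$.

Under (i) we have $|\nabla_\xi h|\le B_*<\infty$, and $|h|\le B_*|\xi|$ by Euler's identity.
Together with \eqref{phase}, this gives $|\nabla_\xi^k(e^{ih}-1)|\lesssim|\xi|^{1-k}$ for
$0<|\xi|\le2$ and all $k\ge0$. For $\xi\ne0$ write
$$e^{ih}\sigma=\sigma+\sum_{l\le1}(e^{ih}-1)\,\sigma\,\psi(2^{-l}|\xi|)^2.$$
The $l$-th term is supported where $|\xi|\approx2^l$, and its derivatives of order $k$ are
$O(2^{l(1-k)})$. Estimating each integral directly, or after $n+2$ integrations by parts, we get
with $z=z(x)$
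$$|T_0b(x)|\lesssim(1+|z|)^{-n-2}+\sum_{l\le1}\frac{2^{l(n+1)}}{(1+2^l|z|)^{n+2}}
\lesssim(1+|z|)^{-n-1}.$$
Since $(n+1)p>n$, \eqref{cv} shows that $\|T_0b\|_p\lesssim1$.

The three cases prove \eqref{goal}, and with it Theorem \ref{main}.\qed

\section{Appendix A: proof of Remark 1}

Let $n=1$, let $\phi\in\Phi^2$ be SND, and put $z_\pm(x)=\partial_\xi\phi(x,\pm1)$. Then
$\phi(x,\xi)=z_\pm(x)\xi$ for $\pm\xi>0$, $\lambda\le z_\pm'\le B_{1,1}$, and
$B_*=\sup|z_+-z_-|$. For example, $z_+(x)=x$ and $z_-(x)=2x$ define such a phase with
$B_*=\infty$.

Fix $x_0$ and put $R=|z_+(x_0)-z_-(x_0)|$. Take $a=\Psi_0(\xi)$ and
$\widehat f(\xi)=e^{-iz_+(x_0)\xi}\Psi_0(\xi)$, so that $\|f\|_{h^p}$ does not depend on $x_0$.
With $u_\pm=z_\pm(x)-z_+(x_0)$, two integrations by parts on each half-line give
$$T_{\phi,a}f(x)=\frac i{u_+}-\frac i{u_-}+O(u_+^{-2}+u_-^{-2}).$$
Let $C_0\ge1$ be large in terms of $\lambda$ and $B_{1,1}$. For $C_0\le|x-x_0|\le R/C_0$ we have
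$$\lambda|x-x_0|\le|u_+|\le B_{1,1}|x-x_0|\le\tfrac12|u_-|,$$
and so $|T_{\phi,a}f(x)|\ge(4B_{1,1}|x-x_0|)^{-1}$. Hence, for $0<p\le1$ and $R>C_0^2$,
$$\|T_{\phi,a}f\|_p^p\ge(4B_{1,1})^{-p}\log(R/C_0^2).$$
If $B_*=\infty$, then $R$ can be arbitrarily large, and $T_{\phi,a}$ is not bounded from $h^p$
to $L^p$.

For the dependence on $E$, let $n\ge1$ and $p\le\frac n{n+1}$, and take
$$\phi=x\cdot\xi+|\xi|,\qquad a(\xi)=\Psi_0(\xi)\frac{\sinh|\xi|}{\sin|\xi|},\qquad
\widehat f=\Psi_0.$$
Near the origin, $e^{i|\xi|}a\widehat f+ie^{-|\xi|}$ equals $\cot|\xi|\sinh|\xi|+i\cosh|\xi|$,
which is smooth. So it is a Schwartz function. Therefore $T_{\phi,a}f$ differs by a Schwartz
function from a nonzero multiple of the Poisson kernel $(1+|x|^2)^{-(n+1)/2}$, and does not
belong to $L^p$. The amplitudes $a_R=\Psi_0(x/R)a(\xi)$, $R\ge1$, are compactly supported in $x$
and have uniformly bounded semi-norms, while $\|T_{\phi,a_R}f\|_p\to\infty$ as $R\to\infty$.

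\end{document}
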